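\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\G}{\widetilde G}
\newcommand{\quand}{\quad\text{and}\quad}

\title{Doubly Intermittent Full Branch Maps:\\ Removing the Critical Points and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Coates, Luzzatto and Muhammad on invariant measures, entropy, decay of correlations and limit laws for doubly intermittent interval maps. A change of coordinates removes the critical points and singularities. One jump transformation, defined on the whole interval, then yields all the results.
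\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the five main theorems of Coates, Luzzatto and Muhammad \cite{CLM}. These concern interval maps with two full branches, where both fixed points may be neutral and the derivative may vanish or blow up at the discontinuity. The original proof composes two induced maps to obtain a first return map. Each return contains an excursion to each fixed point, and much of the work goes into the joint distribution of the two excursion lengths.

We start from the observation that \emph{the critical points and singularities can be removed}. The two sides of the discontinuity are sent to the fixed points, and no other interior point is. A power-law change of variable at the fixed points therefore makes the map affine near the discontinuity, on each side, without creating new critical points or singularities. In the new coordinate we can induce on the \emph{whole} interval, with just \emph{one} excursion per branch. The two fixed points then contribute on disjoint sets, so no joint distribution appears. The distortion estimate reduces to H\"older's inequality.

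Sections~\ref{sec:maps} and~\ref{sec:results} contain the definitions and statements, and Section~\ref{sec:lit} discusses earlier work. In Section~\ref{sec:overview} we deduce the theorems from a few propositions, which are proved in Sections~\ref{sec:induced} and~\ref{sec:stat}. Section~\ref{sec:border} treats two borderline situations that are not worked out in \cite{CLM}. In one of them the original hypotheses need a correction.

\subsection{Full Branch Maps}\label{sec:maps}

Let $I=[-1,1]$, $I_-=(-1,0)$ and $I_+=(0,1)$. We write $|A|$ for Lebesgue measure and $\Var$ for total variation. The symbols $\lesssim$, $\approx$, $\sim$ mean, respectively, that the ratio of the two sides is bounded, is bounded away from $0$ and $\infty$, or tends to $1$. Consider the following conditions on $g:I\to I$.

\begin{description}
\item[(A0)] The points $\pm1$ are fixed, and $g$ maps each of $I_\pm$ onto $(-1,1)$ by an increasing $C^2$ diffeomorphism without fixed points.

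\item[(A1)] There are $\ell_1,\ell_2\ge0$ and $\iota,k_1,k_2,a_1,a_2,b_1,b_2>0$ such that
\[
g(x)=\begin{cases}
-1+f_1(1+x)&\text{on } U_{-1}:=g(U_{0+}),\\
1-a_1|x|^{k_1}&\text{on } U_{0-}:=(-\iota,0),\\
-1+a_2x^{k_2}&\text{on } U_{0+}:=(0,\iota),\\
1-f_2(1-x)&\text{on } U_{+1}:=g(U_{0-}).
\end{cases}
\]
If $\ell_i>0$, then $f_i(u)=u+b_iu^{1+\ell_i}$. If $\ell_i=0$, then $f_i$ is convex and $C^2$ up to $0$, with $f_i(0)=0$ and $f_i'(0)=1+b_i$. If $k_i=1$, the corresponding line is relaxed: $g'$ need only be monotone on that side, with limit $a_i>1$ at $0$.
\end{description}

Let $g_\pm:=g|_{I_\pm}$ and define
\[
\Delta_n^\pm:=g_\pm^{-(n+1)}(I_\mp)\quad(n\ge0),\qquad
\delta_n^\pm:=g_\pm^{-1}(\Delta^\mp_{n-1})\quad(n\ge1),\qquad
Y:=\Delta_0^-\cup\Delta_0^+.
\]
Up to countable sets, which we ignore throughout, the intervals $\Delta_n^\pm$ partition $I_\pm$ and the intervals $\delta_n^\pm$ partition $\Delta_0^\pm$. As $n$ grows they move monotonically towards $\pm1$ and $0$ respectively. The first return map $\G$ to $Y$ equals $g^n$ on $\delta_n^\pm$, and it sends this interval onto $\Delta_0^\mp$. Put $n_\pm:=0$ if $\Delta_0^\pm\subset U_{0\pm}$, and $n_\pm:=\min\{n:\delta_n^\pm\subset U_{0\pm}\}$ otherwise.

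\begin{description}
\item[(A2)] For some $\lambda>1$ we have $\G'>\lambda$ on $\delta_n^\pm$ whenever $1\le n\le n_\pm$.
\end{description}

We use (A2) and the convexity of the $f_i$ only to show that, for some $\Lambda>1$,
\begin{equation}\label{eq:E}
(\G^j)'\gtrsim\Lambda^j\quad\text{on } Y,\text{ uniformly in } j\ge0.
\end{equation}
The last condition concerns only the relaxed case of (A1).

\begin{description}
\item[(A3)] If $k_1=1$ or $k_2=1$, then $|g''(x)|/g'(x)\lesssim1/|x|$ near $0$, and \eqref{eq:E} holds.
\end{description}

Let $\widehat{\mathfrak F}$ be the class of maps satisfying (A0)--(A3).

\begin{rem}
The proofs in \cite{CLM} are given for $k_1,k_2\ne1$. There (A3) is void, and we assume nothing beyond their hypotheses. (Their formula for $\ell_2=0$ contains misprints. We read it as the mirror image of the one for $\ell_1=0$, as their arguments do.)

For $k_i=1$, both parts of (A3) are asserted in \cite[Remark 1.3 and Section 3.3]{CLM} as consequences of the other conditions. We list them explicitly because (A0)--(A2) alone then allow an attracting cycle, in which case Theorem~\ref{thm:B} is false; see Section~\ref{sec:example}. Note that \eqref{eq:E} is immediate if $g'\ge1$ and $\inf_Yg'>1$, as in the classical examples.
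\end{rem}

\subsection{Statement of Results}\label{sec:results}

The following are Theorems A--E of \cite{CLM}. Set
\[
\beta_1:=k_2\ell_1,\qquad\beta_2:=k_1\ell_2,\qquad\beta:=\max\{\beta_1,\beta_2\},\qquad
\mathfrak F:=\{g\in\widehat{\mathfrak F}:\beta<1\}.
\]

\begin{mainthm}\label{thm:A}
Up to a constant factor, each $g\in\widehat{\mathfrak F}$ has exactly one $\sigma$-finite absolutely continuous invariant measure. It is equivalent to Lebesgue measure.
\end{mainthm}

\begin{mainthm}\label{thm:B}
A map $g\in\widehat{\mathfrak F}$ has an absolutely continuous invariant probability $\mu_g$ precisely when $\beta<1$. In that case $\mu_g$ is unique, ergodic and equivalent to Lebesgue measure.
\end{mainthm}

\begin{mainthm}\label{thm:C}
For $g\in\mathfrak F$, the entropy of $\mu_g$ is $h_{\mu_g}(g)=\int\log g'\,d\mu_g$.
\end{mainthm}

\begin{mainthm}\label{thm:D}
For $g\in\mathfrak F$ and H\"older continuous $\varphi,\psi:I\to\mathbb R$,
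\[
\Big|\int\varphi\cdot\psi\circ g^n\,d\mu_g-\int\varphi\,d\mu_g\int\psi\,d\mu_g\Big|\lesssim
\begin{cases}n^{-(1-\beta)/\beta}&\text{if }\beta>0,\\ e^{-cn}&\text{if }\beta=0.\end{cases}
\]
\end{mainthm}

Here $c>0$ depends only on $g$ and on the H\"older exponents. The latter dependence is unavoidable, even for the doubling map.

For the limit theorems, attach the exponent $\beta_1$ to the fixed point $-1$ and $\beta_2$ to the fixed point $1$. Let $\beta_\varphi$ be the largest exponent of a fixed point at which $\varphi\ne0$, with $\beta_\varphi:=0$ if there is none. Write $S_n\varphi:=\sum_{i<n}\varphi\circ g^i$.

\begin{mainthm}\label{thm:E}
Let $g\in\mathfrak F$. Let $\varphi$ be H\"older continuous, with exponent $\nu_1$ on $[-1,0]$ and $\nu_2$ on $(0,1]$, and let $\int\varphi\,d\mu_g=0$. Suppose that
\begin{equation}\tag{$\mathcal H$}
k_2\nu_1>\beta_1-1/2\quand k_1\nu_2>\beta_2-1/2.
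\end{equation}
Then, in distribution with respect to $\mu_g$:
\begin{enumerate}
\item if $\beta_\varphi<1/2$, then $S_n\varphi/\sqrt n\to\mathcal N(0,\sigma^2)$, and $\sigma^2=0$ exactly when $\varphi=\chi\circ g-\chi$ a.e.\ for some measurable $\chi$;
\item if $\beta_\varphi=1/2$, then $S_n\varphi/\sqrt{n\log n}\to\mathcal N(0,\sigma^2)$ with $\sigma^2>0$;
\item if $\beta_\varphi>1/2$, then $S_n\varphi/n^{\beta_\varphi}$ converges to a stable law of index $1/\beta_\varphi$.
\end{enumerate}
In the third case it is enough to assume, instead of $(\mathcal H)$, that
\begin{equation}\tag{$\mathcal H'$}
k_2\nu_1>\beta_1-\beta_\varphi\quand k_1\nu_2>\beta_2-\beta_\varphi.
\end{equation}
\end{mainthm}

\subsection{Examples and Literature Review}\label{sec:lit}

Expanding maps with several neutral fixed points were studied by Thaler \cite{Tha}, using Schweiger's jump transformation \cite{Sch}. For one neutral fixed point, rates of mixing were obtained in \cite{LSV,You} and limit laws in \cite{Go04}. Critical points mapped to a single neutral fixed point appear in \cite{Ino,Cui}. The closest work to ours is \cite{CLM} itself, which has been developed further in \cite{MS,CL,BF,MR}. Coates, Melbourne and Talebi \cite{CMT} treat the infinite measure maps of both Thaler's class and this one in a common framework. To our knowledge, all these treatments of the present class rely on return maps in the original coordinate.

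Our change of variable explains why the two classes behave alike. For example, take a quadratic critical point, $k_2=2$, and $\ell_1=1/4$. In the coordinate $v=\sqrt{1+x}$ near $-1$, the critical branch becomes $x\mapsto\sqrt{a_2}\,x$ and the neutral branch becomes $v\mapsto v(1+b_1v^{1/2})^{1/2}$. This is an ordinary intermittent map with exponent $\beta_1=1/2$. In general the order of vanishing $\nu_1$ becomes $k_2\nu_1$, and $(\mathcal H)$ becomes the square integrability condition found in \cite{Go04}.

The individual tools are classical. Singular changes of variable along a critical orbit go back to Ulam and von Neumann \cite{UvN}; see also Ognev \cite{Ogn}. Our induced map is the Schweiger--Thaler jump transformation. Summing distortion over disjoint intervals is Denjoy's argument, and second derivatives in $L^p$ are used for circle maps in \cite{KO}. From \cite{CLM} we borrow the comparison of neighbouring branches in Lemma~\ref{lem:exp}, which we prove in a few lines, and we use the same standard recursion in Section~\ref{sec:tails}. What is new is the use of the conjugacy for this class and the shorter route that it opens.

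No result of \cite{CLM} is assumed. Like that paper, we quote general theorems on entropy and on Young towers. They are stated where they are used.

\section{Overview of the proof}\label{sec:overview}

Until Section~\ref{sec:border} we suppose that $k_1,k_2\ne1$ and $n_\pm\ge1$. The hypotheses are symmetric under $x\mapsto-x$, which exchanges the indices $1$ and $2$, so we often treat only one side.

\subsection{The change of coordinates}

Fix an increasing homeomorphism $H$ of $I$ which is a $C^2$ diffeomorphism of $(-1,1)$, is the identity on $Y$, and satisfies
\[
H(-1+u)=-1+u^{1/k_2}\quand H(1-u)=1-u^{1/k_1}\qquad\text{for small }u\ge0.
\]
This is possible because $\overline Y$ is a compact subinterval of $(-1,1)$. Both $H$ and $H^{-1}$ are H\"older continuous and preserve null sets. The map
\[
T:=H\circ g\circ H^{-1}
\]
satisfies (A0), and its first return map to $Y$ is still $\G$. It need not be expanding, but it has neither critical points nor singularities.

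\begin{prop}\label{prop:T}
We have $T'\approx1$, and $T''\in L^p(I)$ for some $p>1$.
\end{prop}

\subsection{The induced map}

Let $J_m^\pm:=H(\Delta_m^\pm)$. Under $T$ we have a chain of diffeomorphisms
\begin{equation}\label{eq:chain}
J_m^\pm\to J_{m-1}^\pm\to\dots\to J_0^\pm\to I_\mp\to(-1,1),
\end{equation}
in which all intervals but the last are \emph{pairwise disjoint}. Define
\[
R:=m+2\ \text{ on }J_m^\pm,\qquad F:=T^R.
\]
Then $F$ is a full branch map of $(-1,1)$. It cuts each $T$-orbit into consecutive \emph{blocks} $x,Tx,\dots,T^{R(x)-1}x$. A block ends at its first point whose sign differs from that of its initial point.

An \emph{$n$-cylinder} is the domain of a branch of $F^n$; the only $0$-cylinder is $(-1,1)$. Let $s(x,y)$ be the largest $n$ such that $x$ and $y$ lie in the same $n$-cylinder. For an $n$-cylinder $Z$ with $n\ge1$, let $Z^*:=\bigcup_{i<R(Z)}T^iZ$. The main estimate is the following.

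\begin{prop}\label{prop:F}
There is $\theta\in(0,1)$ such that, uniformly over all $n\ge1$ and all $n$-cylinders $Z$,
\[
|Z^*|\lesssim\theta^n\quand\Var_Z\log F'\lesssim\theta^n.
\]
\end{prop}

\begin{cor}\label{cor:h}
The map $F$ has an ergodic invariant probability $\hat\mu=h\,dx$. Its density has bounded variation and satisfies $h\approx1$ and $|\log h(x)-\log h(y)|\lesssim\theta^{s(x,y)}$.
\end{cor}

In particular $h$ has positive limits $h(\pm1)$ at the endpoints. Moreover $F$ is a full branch \emph{Gibbs--Markov} map, both for Lebesgue measure and for $\hat\mu$: cylinders shrink to points, and the logarithm of the Jacobian is uniformly Lipschitz on the $1$-cylinders for the metric $\theta^{s(x,y)}$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to treat $T$. Put
\[
\tilde\mu(A):=\int\sum_{i<R(x)}1_A(T^ix)\,d\hat\mu(x).
\]
This measure is $T$-invariant because $\hat\mu$ is $F$-invariant. It is equivalent to Lebesgue because $T$ is non-singular and $\tilde\mu\ge\hat\mu$. By \eqref{eq:chain}, a block visits each $J_m^\pm$ at most once, so $\tilde\mu(J_m^\pm)\le1$ and $\tilde\mu$ is $\sigma$-finite.

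Every $F$-orbit is a subsequence of a $T$-orbit, so $T$ inherits conservativity and ergodicity from $F$. Finally, a conservative ergodic non-singular map has at most one $\sigma$-finite absolutely continuous invariant measure, up to scaling \cite[Theorem 1.5.6]{Aar}.
\end{proof}

\subsection{Tail estimates}

The set $I_\pm\cap\{R\ge n+2\}$ is an interval ending at $\pm1$. Let $v_n^\pm$ be its length.

\begin{prop}\label{prop:tail}
If $\beta_1=0$, then $v_n^-$ decays exponentially. If $\beta_1>0$, then $v_n^-\sim(b_1\ell_1n)^{-1/\beta_1}$, and hence
\[
\hat\mu(I_-\cap\{R>t\})\sim h(-1)\,(b_1\ell_1t)^{-1/\beta_1}.
\]
The symmetric statements hold on $I_+$.
\end{prop}

When $R$ is integrable we form the tower $X:=\{(x,i):0\le i<R(x)\}$, with the normalised product of $\hat\mu$ and counting measure. The tower map sends $(x,i)$ to $(x,i+1)$, or to $(Fx,0)$ from the top level. Call $f:X\to\mathbb R$ \emph{regular} if it is bounded and $|f(x,i)-f(y,i)|\lesssim\vartheta^{s(x,y)}$ for some $\vartheta\in(0,1)$.

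\begin{thm}[Young {\cite[Theorem 3]{You}}]\label{thm:young}
Consider a tower over a full branch Gibbs--Markov map, with $R$ constant on $1$-cylinders and $\gcd R=1$. If $\hat\mu(R>n)\lesssim n^{-1-\gamma}$ with $\gamma>0$, then correlations of regular functions are $O(n^{-\gamma})$. If $\hat\mu(R>n)$ decays exponentially, so do the correlations, at a rate depending only on the tower and on $\vartheta$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D}]
We have $\tilde\mu(I)=\int R\,d\hat\mu\approx\sum_n(v_n^-+v_n^+)$, which is finite exactly when $\beta<1$. Together with the preceding proof this gives Theorem~\ref{thm:B}, with $\mu_g=(H^{-1})_*\tilde\mu/\tilde\mu(I)$.

Now let $\beta<1$. The map $\pi(x,i):=H^{-1}(T^ix)$ is a measure preserving semiconjugacy from the tower to $(g,\mu_g)$. If $\varphi$ is H\"older, then $\varphi\circ\pi$ is regular, by the first estimate of Proposition~\ref{prop:F}. Since $R$ takes the values $2$ and $3$, Theorem~\ref{thm:D} follows from Proposition~\ref{prop:tail} and Theorem~\ref{thm:young}.

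For Theorem~\ref{thm:C} we use Rokhlin's formula \cite[Theorem 9.7.3]{VO}: if a probability preserving map is invertible on each element of a finite generating partition, then its entropy is the integral of the logarithm of its Jacobian. The partition $\{I_-,I_+\}$ generates, because the cylinders of $F$ are specified by finitely many signs and shrink to points. With $w:=\log(d\mu_g/dx)$ we get
\[
\log2\ \ge\ h_{\mu_g}(g)=\int(\log g'+w\circ g-w)\,d\mu_g.
\]
The integrand is non-negative by invariance, and so it is integrable.

Only the last two points of a block can lie in $Y$. Hence $\tilde\mu(A)\le\hat\mu(TA)+\hat\mu(T^2A)\lesssim|A|$ for $A\subset Y$, so $\mu_g$ has bounded density near $0$. Since $|\log g'(x)|\lesssim1+\big|\log|x|\big|$, it follows that $\log g'$ is integrable, and hence so is $w\circ g-w$. The Birkhoff averages of the latter are $(w\circ g^n-w)/n$, which tend to $0$ in probability. Its integral is therefore $0$.
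\end{proof}

\subsection{Distribution of induced observables}

We use the following general result.

\begin{thm}[Aaronson--Denker, Gou\"ezel, Chazottes--Gou\"ezel]\label{thm:GM}
Consider a tower over a full branch Gibbs--Markov map, with $R$ integrable and constant on $1$-cylinders. Let $f$ be regular with mean zero, let $S_nf$ be its Birkhoff sums, and put $\Phi(x):=\sum_{i<R(x)}f(x,i)$.
\begin{enumerate}
\item If $\Phi\in L^2(\hat\mu)$, then $S_nf/\sqrt n\to\mathcal N(0,\sigma^2)$. If $\sigma^2=0$, then $\Phi=\chi\circ F-\chi$ a.e.\ for some measurable $\chi$.
\item Suppose that $\hat\mu(\pm\Phi>t)=(c_\pm+o(1))t^{-\alpha}$ with $c_++c_->0$. If $\alpha=2$, then $S_nf/\sqrt{n\log n}$ converges to a non-degenerate centred normal law. If $1<\alpha<2$, then $S_nf/n^{1/\alpha}$ converges to a stable law of index $\alpha$.
\end{enumerate}
\end{thm}

The convergence statements are \cite[Theorems 2.8, 2.10 and 2.12]{CG}, which build on \cite{AD,Go04}. The statement about $\sigma^2=0$ is in \cite[Theorem 1.5]{Go10}. The regularity hypothesis in these references is $\sum_J\hat\mu(J)\operatorname{Lip}(\Phi|_J)<\infty$, summed over the $1$-cylinders. It holds because $\operatorname{Lip}(\Phi|_J)\lesssim R(J)$ for the metric $\max\{\theta,\vartheta\}^{s(x,y)}$.

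Take $f=\varphi\circ\pi$, with $\varphi$ as in Theorem~\ref{thm:E}, and write $\Phi=\Phi_-+\Phi_+$, where $\Phi_\pm:=\Phi\,1_{I_\pm}$.

\begin{prop}\label{prop:Phi}
The following statements, and their mirror images for $\Phi_+$, hold for $q\ge1$.
\begin{enumerate}
\item[(a)] If $\beta_1<1/q$, or if $\varphi(-1)=0$ and $\beta_1<1/q+k_2\nu_1$, then $\Phi_-\in L^q(\hat\mu)$.
\item[(b)] If $\beta_1>0$ and $\varphi(-1)>0$, then $\Phi_-$ is bounded below and $\hat\mu(\Phi_->t)\sim ct^{-1/\beta_1}$ with $c>0$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:cob}
If $\Phi=\chi\circ F-\chi$ a.e., then $\varphi\circ H^{-1}=\chi\circ T-\chi$ a.e.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $1/\alpha:=\max\{\beta_\varphi,1/2\}$. In every case the hypothesis gives
\[
\beta_1<1/\alpha+k_2\nu_1\quand\beta_2<1/\alpha+k_1\nu_2.
\]
Call a fixed point \emph{heavy} if $\varphi$ is non-zero there and its exponent equals $1/\alpha$. A heavy point exists exactly when $\beta_\varphi\ge1/2$. If $\pm1$ is not heavy, then either $\varphi(\pm1)=0$ or its exponent is less than $1/\alpha$. Proposition~\ref{prop:Phi}(a) then gives $\Phi_\pm\in L^\alpha$, so $\Phi_\pm$ has tails $o(t^{-\alpha})$.

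Suppose that $\beta_\varphi\ge1/2$. At a heavy point the tails are given by Proposition~\ref{prop:Phi}(b), applied to $\varphi$ or $-\varphi$. As $\Phi_-$ and $\Phi_+$ live on disjoint sets, their tails add, and the second part of Theorem~\ref{thm:GM} applies.

If $\beta_\varphi<1/2$, then $\Phi\in L^2$ and the first part applies. If $\sigma^2=0$, Lemma~\ref{lem:cob} shows that $\varphi$ is a coboundary. Conversely, the Birkhoff sums of a coboundary are tight, which forces $\sigma^2=0$.
\end{proof}

\section{The Induced Map}\label{sec:induced}

\subsection{Derivative Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Each branch of $T$ is a $C^2$ diffeomorphism, so only the ends of the branches need attention. Write $k=k_2$ and $f=f_1$. For small $x,v>0$,
\begin{equation}\label{eq:T}
T(x)=-1+a_2^{1/k}x\quand T(-1+v)=-1+f(v^k)^{1/k}.
\end{equation}
Thus $T$ is affine just to the right of $0$, and
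\[
T'(-1+v)=f'(u)\,\big(f(u)/u\big)^{1/k-1},\qquad u:=v^k.
\]
If $\ell_1>0$, then $f'(u)$ and $f(u)/u$ are affine functions of $v^{\beta_1}$, equal to $1$ at $v=0$. If $\ell_1=0$, they are $C^1$ functions of $v^k$, equal to $1+b_1$ at $v=0$. In both cases $T'(-1+v)=A(v^\gamma)$, where $\gamma>0$ and $A$ is positive and $C^1$ up to $0$. Hence $T'\approx1$ near $-1$, and $|T''(-1+v)|\lesssim v^{\gamma-1}$, which is in $L^p$ for $p>1$ close to $1$.
\end{proof}

\subsection{Expansion Estimates}

\begin{lem}\label{lem:exp}
If $n_+\ge1$, then $\G'>\lambda$ on $\Delta_0^+$. If $n_-\ge1$, the same holds on $\Delta_0^-$. In particular, \eqref{eq:E} holds when $n_\pm\ge1$.
\end{lem}

\begin{proof}
Let $\kappa:=g'/(1+g)$, so that $\kappa(x)=k_2/x$ on $U_{0+}$. Given $n\ge1$ and $x\in\delta_{n+1}^+\cap U_{0+}$, let $\bar x\in\delta_n^+$ be the point with $g(\bar x)=g^2(x)$. Convexity on $U_{-1}$ gives $g'(g(x))\ge(1+g(\bar x))/(1+g(x))$. Therefore
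\begin{equation}\label{eq:compare}
\frac{\G'(x)}{\G'(\bar x)}=\frac{g'(x)\,g'(g(x))}{g'(\bar x)}\ge\frac{\kappa(x)}{\kappa(\bar x)}.
\end{equation}
For $n\ge n_+$, both $\delta_n^+$ and $\delta_{n+1}^+$ lie in $U_{0+}$, and the right side equals $\bar x/x>1$. The lemma follows from (A2) by induction on $n$.
\end{proof}

\subsection{Distortion Estimates}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Let $Z\subset J_m^\pm$ be an $n$-cylinder. The intervals $T^iZ$, $0\le i<m+2$, are disjoint by \eqref{eq:chain}. So for $j\le m+2$,
\begin{equation}\label{eq:var}
\Var_Z\log(T^j)'\le\sum_{i<j}\Var_{T^iZ}\log T'\le\int_{Z^*}\frac{|T''|}{T'}.
\end{equation}
Taking $Z=J_m^\pm$ shows that $T^m:J_m^\pm\to J_0^\pm$ has uniformly bounded distortion. Thus $(T^m)'\approx1/|J_m^\pm|$ on $J_m^\pm$.

Write $F^n=T^N$ on $Z$. The penultimate point of each block lies in $Y$. So the orbit of $x\in Z$ is in $Y$ at times $m$ and $N-2$, and at no fewer than $n$ times in $[m,N-2]$. Hence, for some $j\ge n-1$,
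\[
(F^n)'(x)=(T^m)'(x)\cdot(\G^j)'(T^mx)\cdot(T^2)'(T^{N-2}x)\gtrsim\Lambda^n/|J_m^\pm|,
\]
by \eqref{eq:E} and $T'\approx1$. As $|F^nZ|=2$, we obtain
\begin{equation}\label{eq:size}
|Z|\lesssim\Lambda^{-n}|J_m^\pm|.
\end{equation}

For $i\le m$ we have $F\circ T^i=F$ on $J_m^\pm$, so $T^iZ$ is an $n$-cylinder in $J_{m-i}^\pm$. Sum \eqref{eq:size} over these cylinders and use $|T^{m+1}Z|\lesssim|T^mZ|$. This gives $|Z^*|\lesssim\Lambda^{-n}$. Finally, \eqref{eq:var} and H\"older's inequality give
\[
\Var_Z\log F'\lesssim\|T''\|_p\,|Z^*|^{1-1/p}\lesssim\theta^n,\qquad\theta:=\Lambda^{-(1-1/p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:h}]
This is the usual folklore argument. Let $\zeta$ be an inverse branch of $F^j$, with image $Z$, and let $W$ be an $n$-cylinder, $n\ge0$. By Proposition~\ref{prop:F} and the chain rule,
\[
\Var_W\log\zeta'\lesssim\theta^{n+1}+\dots+\theta^{n+j}\lesssim\theta^n.
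\]
With $n=0$ this gives $\zeta'\approx|Z|$ and $\Var\zeta'\lesssim|Z|$. So the densities $h_j=\frac12\sum_\zeta\zeta'$ of $F^j_*(dx/2)$ satisfy, uniformly in $j$,
\[
h_j\approx1,\qquad\Var h_j\lesssim1,\qquad h_j(x)\le h_j(y)\exp(C\theta^{s(x,y)}).
\]
By Helly's theorem, a subsequence of their Ces\`aro averages converges pointwise and boundedly. The limit $h$ is an invariant density with the same three properties.

If $F^{-1}A=A$ and $|A|>0$, then $|A\cap Z|=|\zeta(A)|\gtrsim|A|\,|Z|$ for every cylinder $Z$. By the Lebesgue density theorem, the complement of $A$ is null.
\end{proof}

\section{Statistical Properties}\label{sec:stat}

In this section we write $v_n:=v_n^-$.

\subsection{Tail Estimates}\label{sec:tails}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We have $v_0=1$, $T(-1+v_{n+1})=-1+v_n$ and $v_n\to0$. If $\ell_1=0$, then \eqref{eq:T} gives $v_n/v_{n+1}\to(1+b_1)^{1/k_2}>1$. If $\ell_1>0$, it gives $v_n=v_{n+1}(1+b_1v_{n+1}^{\beta_1})^{1/k_2}$ for large $n$, so
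\[
v_{n+1}^{-\beta_1}-v_n^{-\beta_1}=v_{n+1}^{-\beta_1}\Big(1-\big(1+b_1v_{n+1}^{\beta_1}\big)^{-\ell_1}\Big)\longrightarrow b_1\ell_1.
\]
Summing, we get $v_n^{-\beta_1}\sim b_1\ell_1n$. It remains to note that $\hat\mu((-1,-1+v_n))\sim h(-1)v_n$.
\end{proof}

\subsection{Estimates for the induced observables}

Put $\bar\varphi:=\varphi\circ H^{-1}$, so that $\Phi(x)$ is the sum of $\bar\varphi$ over the block starting at $x$.

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
(a) Let $\eta:=k_2\nu_1$ if $\varphi(-1)=0$, and $\eta:=0$ otherwise. Then $|\bar\varphi|\lesssim v_j^\eta$ on $J_j^-$. The block starting at $x\in I_-$ visits $J_j^-$ once if $x<-1+v_j$, and not at all otherwise. Absorbing its last point into the term $j=0$, we get
\[
|\Phi_-|\lesssim\sum_{j\ge0}v_j^\eta\,1_{(-1,-1+v_j)},\qquad\text{and so}\qquad
\|\Phi_-\|_q\lesssim\sum_{j\ge0}v_j^{\eta+1/q}.
\]
By Proposition~\ref{prop:tail}, the series converges when $\eta+1/q>\beta_1$.

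(b) The function $\bar\varphi$ is bounded and continuous at $-1$. By \eqref{eq:chain} and Ces\`aro's lemma,
\[
\sup_{J_m^-}|\Phi/R-\varphi(-1)|\to0\qquad\text{as }m\to\infty.
\]
Thus $\Phi_-$ is bounded below. Also, for each $\varepsilon\in(0,1)$ and all large $t$, the set $\{\Phi_->t\}$ lies between the two sets $I_-\cap\{R>(1\pm\varepsilon)t/\varphi(-1)\}$. Proposition~\ref{prop:tail} gives the claim, with $c=h(-1)\big(\varphi(-1)/(b_1\ell_1)\big)^{1/\beta_1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cob}]
As $T$ is conservative and ergodic, almost every $x$ has $T^jx\in J_1^-$ for some $j\ge1$. In the orbit of $x$, and likewise in that of $Tx$, a new block then starts at $T^{j+3}x$. Indeed, if $T^jx$ is not the last point of its block, that block ends two steps later by \eqref{eq:chain}. If it is the last point, the next block starts in $J_0^-$ and has length two.

Telescoping $\Phi=\chi\circ F-\chi$ along the two orbits gives, for almost every $x$,
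\[
\sum_{i=0}^{j+2}\bar\varphi(T^ix)=\chi(T^{j+3}x)-\chi(x)\quand
\sum_{i=1}^{j+2}\bar\varphi(T^ix)=\chi(T^{j+3}x)-\chi(Tx).
\]
Subtract the second identity from the first.
\end{proof}

\section{Borderline Cases}\label{sec:border}

The restrictions $k_1,k_2\ne1$ and $n_\pm\ge1$ were used only to obtain \eqref{eq:E} and to show that $T''\in L^p$ near $0$. We now remove them.

\subsection{The case $k_i=1$}

Here \eqref{eq:E} is part of (A3). (By \eqref{eq:compare}, it still follows from (A2) if $n_\pm\ge1$ and $\log(1\pm g)$ is concave on $U_{0\pm}$.) Close to $0$, on a side where $k_i=1$, we have $T=g$. So $T'\approx1$, and if $g''$ is bounded there, nothing changes.

In general $T''$ is integrable near $0$, since $T'$ is monotone and bounded on each side. This suffices for all of the proof of Proposition~\ref{prop:F} except its last line, and for that line too when $n=1$. For $n\ge2$, H\"older's inequality applies outside a small neighbourhood of $0$. Only the last two intervals $K=T^mZ$ and $K=T^{m+1}Z$ can meet that neighbourhood, so by (A3) it remains to bound $\int_Kdx/|x|$.

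The $(n-1)$-cylinder $FZ$ lies in some $J_r^\pm$, and $|J_r^\pm|\le v_r^\pm\lesssim v_{r+1}^\pm$. Hence \eqref{eq:size} gives $|FZ|\lesssim\Lambda^{-n}\dist(FZ,\partial I)$. Since $T'\approx1$ and the ends of both branches are mapped to $\partial I$, we have $|K|\lesssim|FZ|$ and $\dist(FZ,\partial I)\lesssim\dist(K,0)$. Thus $\int_Kdx/|x|\lesssim\Lambda^{-n}$, as required.

\subsection{The case $n_+=0$ or $n_-=0$}

Let $k_1,k_2\ne1$ and, by symmetry, $n_+=0$. Then (A2) says nothing about $\Delta_0^+$, and the induction in Lemma~\ref{lem:exp} has no starting point. We prove \eqref{eq:E} directly. Note that $U_{-1}\supset I_-$, so $g$ is convex on all of $I_-$.

If $U_{+1}$ meets $\Delta_0^+$, then $g$ is concave on the overlap. So $k_2<1$, and $g$ is concave on all of $I_+$. Then $g'\ge1$ everywhere and $\inf_Yg'>1$, which gives \eqref{eq:E}.

Otherwise $U_{0-}$ misses $\delta_1^-$, so $n_-\ge1$ and $\G'>\lambda$ on $\Delta_0^-$. We claim that
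\begin{equation}\label{eq:two}
|y|\,\G'(y)\ge\lambda\iota\ \text{ on }\Delta_0^-\quand\iota\,\G'(x)\ge|\G(x)|\ \text{ on }\Delta_0^+.
\end{equation}

The first inequality is clear outside $U_{0-}$. Inside, use the mirror image of \eqref{eq:compare}, with $\kappa=g'/(1-g)$. This function increases on $I_-$ and equals $k_1/|y|$ on $U_{0-}$. Hence $|y|\G'(y)\ge\min\{|\bar y|,\iota\}\,\G'(\bar y)$, and induction over the $\delta_n^-$ applies.

For the second inequality, replacing $x$ by $\bar x$ preserves $\G(x)$ and, by \eqref{eq:compare}, does not increase $\G'(x)$. So we may take $x\in\delta_1^+$. Write $\Delta_0^+=(0,x_0)$, so that $x_0\le\iota$, and let $u:=1+g(x)=(x/x_0)^{k_2}$. Convexity gives $\Delta_0^-\subset(-\frac12,0)$, so $u\ge\frac12$. Using $e^t\ge et$, we find
\[
\iota g'(x)\ge k_2u^{1-1/k_2}\ge e\,u\log(1/u)\ge1-u=|g(x)|.
\]

By \eqref{eq:two}, $(\G^2)'\ge\lambda$ on $\Delta_0^+$. Also $\G'\ge\inf_{\delta_1^+}g'>0$ there. Therefore \eqref{eq:E} holds with $\Lambda=\sqrt\lambda$. This completes the proof of Theorems~\ref{thm:A}--\ref{thm:E}.

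\subsection{Why (A0)--(A2) do not suffice when $k_i=1$}\label{sec:example}

Let $g$ be odd, with graph over $I_+$ the polygon through $(0,-1)$, $(0.24,-0.64)$, $(0.25,0)$ and $(1,1)$. Its slopes are $3/2$, $64$ and $4/3$, and
\[
\tfrac9{41}\mapsto-\tfrac{55}{82}\mapsto-\tfrac{23}{41}\mapsto-\tfrac{17}{41}\mapsto-\tfrac9{41}
\]
is half of a cycle of period $8$. Choose $\iota$ with $g(\iota)=-0.43$. Then $n_\pm=3$, and $\delta_1^+,\delta_2^+,\delta_3^+$ lie in the steep piece.

Round off the corners in tiny neighbourhoods, keeping $g'$ monotone in each. Then modify $g$ in tiny neighbourhoods of $\pm17/41\in\Delta_1^\pm\setminus\overline{U_{\pm1}}$, keeping its values at these two points, so that $g'$ attains a minimum of $1/10$ at them.

The resulting map satisfies (A0) and (A1) with $k_i=1$ and $\ell_i=0$. It satisfies (A2) because $\G'\ge4/3$ on $\delta_1^\pm$ and $\G'\ge6.4$ on $\delta_2^\pm\cup\delta_3^\pm$. But the cycle has multiplier $(4/15)^2<1$. By Poincar\'e recurrence, no invariant probability is equivalent to Lebesgue, although $\beta=0$. All of this persists under a small perturbation making $f_i''>0$, as is asked in \cite{CLM}.

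\end{document}
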